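\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stein fillings of homology $3$-spheres]{Stein fillings of homology $3$-spheres and\\ exotic Mazur manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Stein fillings of integral homology $3$-spheres supported by open book decompositions with page a $4$-holed sphere. The filling is unique up to symplectic deformation unless the monodromy belongs to an explicit family. In that family there are exactly two fillings, and they are never diffeomorphic relative to the boundary. For infinitely many hyperbolic homology spheres they form an exotic pair of Mazur manifolds. Thus a uniqueness theorem of Oba fails as stated, and the optimal bound on the number of diffeomorphism types is two.
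\end{abstract}

\maketitle

\section{Introduction.}

A \emph{contact structure} on a closed oriented $3$-manifold $M$ is the kernel $\xi$ of a $1$-form $\alpha$ with $\alpha\wedge d\alpha>0$. By Giroux \cite{Gi}, every contact structure is supported by an open book decomposition, so it can be studied through a mapping class of a surface. A compact symplectic $4$-manifold $(X,\omega)$ with oriented boundary $M$ is a \emph{symplectic filling} of $(M,\xi)$ if $\omega|\xi>0$. The filling is \emph{strong} if near $M$ the form $\omega$ has a primitive restricting to a contact form for $\xi$. A \emph{Stein filling} is a Stein domain whose boundary, with its complex tangencies, is $(M,\xi)$. We regard the identification $\partial X=M$ as part of the filling. A map between fillings is \emph{relative to the boundary} if it is the identity on $M$.

Many contact manifolds have only one Stein filling. Eliashberg \cite{El} proved this for $S^3$, and McDuff \cite{Mc} and Plamenevskaya and Van Horn-Morris \cite{PV} for the tight structures on $L(p,1)$, $p\ne4$. Kaloti and Li \cite{KL} found hyperbolic examples. In the other direction, Baykur \cite{Ba} and Ozbagci \cite{Oz} recently gave planar contact manifolds with infinitely many Stein fillings, which are pairwise non-homeomorphic. Exotic pairs of contractible Stein domains were constructed by Akbulut and Yildiz \cite{AY} and by Hayden, Mark and Piccirillo \cite{HMP}. A contact homology sphere can even have infinitely many exotic contractible Stein fillings \cite[Theorem 3.2]{HS}. For homology spheres supported by an open book with page the $4$-holed sphere $\Sigma=\Sigma_{0,4}$, Oba \cite[Theorem 1.1]{Ob} stated that the Stein filling is unique up to diffeomorphism.

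In this article we classify the fillings in Oba's setting, and we find that there can be two. Let $N\ge3$ be odd and let $\rho$ be even and prime to $N$. Put
\[
e_j=(-1)^{\lfloor \rho j/N\rfloor},\qquad
W_{\rho/N}(x,y)=x^{e_0}y^{e_1}x^{e_2}y^{e_3}\cdots x^{e_{2N-2}}y^{e_{2N-1}}.
\]
The signs are those of the standard presentation of a two-bridge knot group. Call $\varphi\in\Mod(\Sigma)$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
\varphi=t_\delta\,W_{\rho/N}(t_\beta,t_\gamma),
\end{equation}
where $\delta$ is parallel to a boundary component and $\beta,\gamma$ are curves with $i(\beta,\gamma)=2q$, $q$ odd. We then choose coordinates in which $\beta$ and $\gamma$ have slopes $1/0$ and $p/q$, and write $d$ for their distance in the Farey graph. Every exceptional $\varphi$ defines a Stein fillable homology sphere.

\begin{theorem}\label{thm:main}
Let $\xi$ be a Stein fillable contact structure on an integral homology $3$-sphere $M$, supported by $(\Sigma_{0,4},\varphi)$. Count Stein fillings up to symplectic deformation relative to the boundary.
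\begin{enumerate}
\item If $\varphi$ is not exceptional, there is exactly one filling.
\item If $\varphi$ is exceptional, there are exactly two fillings $X_+$ and $X_-$, both of Mazur type. Relative to the boundary, they are homeomorphic but not diffeomorphic.
\item If $\varphi$ is exceptional and $p^2\equiv1\pmod q$, then $X_+$ and $X_-$ are diffeomorphic.
\item There is a universal constant $D$ with the following property. If $\varphi$ is exceptional, $p^2\not\equiv1\pmod q$ and $N(d-2)\ge D$, then $M$ is hyperbolic and there is no diffeomorphism from $X_+$ to $X_-$.
\end{enumerate}
\end{theorem}

As in \cite{Ob}, \emph{Mazur type} means contractible, with boundary other than $S^3$, and built from one handle of each of the indices $0,1,2$.

\begin{remark}
If $p^2\not\equiv1\pmod q$ then $d\ge3$, so (4) applies whenever $N$ or $d$ is large. For instance, it applies to $p/q=2/5$ and every $N\ge D$. The classification relative to the boundary is complete. We do not decide whether $X_+$ and $X_-$ are abstractly diffeomorphic when $p^2\not\equiv1\pmod q$ and $N(d-2)<D$.
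\end{remark}

\begin{remark}
The simplest instance of the phenomenon is the identity
\[
W_{2/3}(x,y)=x\cdot(yx^{-1})\,y\,(yx^{-1})^{-1}=(xyx^{-1})\cdot(yxy^{-1}).
\]
For $x=t_\beta$ and $y=t_\gamma$ it gives two inequivalent factorizations into two Dehn twists. The proof in \cite{Ob} assumes that the twists of a second factorization are conjugate to those of the first \emph{within the subgroup generated by the first}. This assumption fails here.
\end{remark}

Like \cite{PV,KL,Ob}, we start from Wendl's theorem.

\begin{theorem}[Wendl {\cite[Theorem 1]{We}}]\label{thm:wendl}
Fix a planar open book supporting $(M,\xi)$. Every strong filling of $(M,\xi)$ is symplectic deformation equivalent to a blow-up of a positive allowable Lefschetz fibration over $D^2$ which induces this open book on $M$.
\end{theorem}

Symplectic fillings of homology spheres can be deformed to strong ones, by Ohta and Ono \cite{OO}. This leads to the sharp form of \cite[Corollary 1.4]{Ob}.

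\begin{corollary}\label{cor}
A contact integral homology $3$-sphere supported by an open book with page $\Sigma_{0,4}$ has at most two symplectic fillings up to diffeomorphism and blow-up. Infinitely many hyperbolic homology spheres carry such a contact structure with exactly two. Their minimal fillings are Stein, form an exotic pair of Mazur manifolds, and remain non-diffeomorphic after any number of blow-ups.
\end{corollary}

Four is the least number of binding components for which this can happen. On a planar page with fewer boundary components, positive factorizations are unique up to order.

The bound two has algebraic precedents. Orevkov \cite[Theorem 3]{Or} proved that a $3$-braid of exponent sum two has at most two Hurwitz classes of quasipositive factorizations, and that two can occur. See also Auroux \cite{Au}, and \cite{KL} for special planar monodromies. Our use of cyclic words follows Wicks \cite{Wi}. The main work is to distinguish the two fillings smoothly. We show that a vanishing cycle of one is not slice in the other, by comparing ranks of Floer groups with intersection numbers of curves. This comparison is modelled on Seidel's exact sequence \cite{Se} and on work of Ni \cite{Ni}. As in \cite{HMP}, we then pass to an absolute statement by controlling the symmetries of the boundary.

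Section 2 collects facts about mapping class groups, Lefschetz fibrations and Floer homology. In Section 3 we list the positive factorizations, prove the sliceness obstruction, study the symmetries of $M$, and deduce the main results.

\section{Preliminaries.}

\subsection{Mapping class groups.}\label{sec:mcg}
We use the following standard description of $\Sigma$; see \cite{FM}. A homologically nontrivial simple closed curve is either a \emph{boundary curve}, parallel to a component of $\partial\Sigma$, or a \emph{non-boundary curve}. Non-boundary curves correspond to \emph{slopes}, that is, primitive vectors of $\Z^2$ up to sign. An arc joining two different boundary components also has a slope. Let $\ip{\cdot}{\cdot}$ be the determinant, with a suitable choice of sign. For non-boundary curves $c,c'$ and such an arc $A$,
\begin{equation}\label{eq:slopes}
i(c,c')=2|\ip{c}{c'}|,\qquad i(A,c)=|\ip{A}{c}|,\qquad t_c(v)=v+2\ip{c}{v}c .
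\end{equation}
The \emph{Farey graph} joins two slopes when their determinant is $\pm1$.

The group of all diffeomorphisms of $\Sigma$ acts on slopes through a surjection onto $PGL(2;\Z)$, and orientation is recorded by the determinant. The kernel contains the twists along boundary curves and permutes the boundary components transitively.

The \emph{type} of a non-boundary curve is its slope modulo $2$, or equivalently its homology class up to sign. There are three types. Given two of them, choose curves of these types which meet twice, and let $a,b$ be the twists along them. Then $F=\langle a,b\rangle$ is free, it maps isomorphically onto the level two subgroup of $PSL(2;\Z)$, and it is transitive on curves of each type. Moreover $\Mod(\Sigma)=\Z^4\times F$, where $\Z^4$ is generated by the boundary twists.

An element of $GL(2;\Z)$ exchanging two slopes has trace zero. Hence $1/0$ and $p/q$ are exchanged by an orientation-reversing diffeomorphism if and only if some matrix $\left(\begin{smallmatrix}p&*\\q&-p\end{smallmatrix}\right)$ has determinant $-1$, that is, $p^2\equiv1\pmod q$. Their Farey distance is at most $2$ if and only if $p\equiv\pm1\pmod q$.

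\subsection{Positive Lefschetz fibrations and open book decompositions.}\label{sec:lf}
A \emph{positive factorization} is an expression $\varphi=t_{c_m}\cdots t_{c_1}$ with all $c_j$ homologically nontrivial. It defines a positive allowable Lefschetz fibration. The total space $X$ is obtained from $D^2\times\Sigma$ by attaching $2$-handles along copies of $c_1,\dots,c_m$ in consecutive fibers over $\partial D^2$, with framing $-1$ relative to the fiber. We orient $\partial D^2$ so that transport past $c_j$ is $t_{c_j}$. The manifold $X$ is a Stein filling of the contact manifold supported by $(\Sigma,\varphi)$ \cite{LP,AO}.

A \emph{Hurwitz move} replaces consecutive curves $(c,c')$ by $(c',t_{c'}(c))$. It does not change the fibration or the identification of its boundary. Hence it does not change the filling up to symplectic deformation relative to the boundary; see \cite{PV}.

The \emph{reference page} is the one following $c_m$. For a curve $L$ on it, let $X(L)$ be the result of attaching a $2$-handle to $X$ along $L$ with the page framing. A \emph{$(-1)$-sphere} is a smoothly embedded sphere of square $-1$. If $L=c_j$ is disjoint from $c_{j+1},\dots,c_m$, then $X(L)$ contains a $(-1)$-sphere, formed from the cores of the two handles attached along copies of $L$.

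\subsection{Monopole Floer homology.}\label{sec:hm}
Coefficients are in $\Z/2$. Let $R$ be a closed connected oriented surface of genus $g\ge2$ in a closed oriented $3$-manifold $Y$. Following \cite{KM2}, let $\HM(Y|R)$ be the sum of the monopole Floer groups over the spin$^c$ structures with $c_1[R]=2g-2$. It is finite dimensional. We need four facts.

\smallskip\noindent
(F1) A cobordism in which the distinguished surfaces of the two ends are homologous and of equal genus induces a map, by summing over spin$^c$ structures. These maps compose \cite{KM1}. The map is zero if the cobordism contains a $(-1)$-sphere. Indeed, reflection in the sphere is a diffeomorphism relative to the boundary which acts freely on spin$^c$ structures, so the terms cancel in pairs.

\smallskip\noindent
(F2) For a framed knot $K$ disjoint from $R$ there is an exact triangle
\[
\HM(Y|R)\to\HM(Y_{-1}(K)|R)\to\HM(Y_0(K)|R)\to\HM(Y|R),
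\]
whose first map is induced by the $2$-handle cobordism \cite[Theorem 2.4]{KMOS}.

\smallskip\noindent
(F3) Suppose that $R$ and a disjoint surface $R'$ of the same genus cut $Y$ into two cobordisms between $R$ and $R'$. Close each one up by identifying its ends, to get $Y_1$ and $Y_2$. Then $\dim\HM(Y|R)=\dim\HM(Y_1|R)\cdot\dim\HM(Y_2|R)$. This is the excision theorem \cite[Theorem 3.1]{KM2}.

\smallskip\noindent
(F4) If $(Y,R)$ is a closure of a balanced sutured manifold in the sense of \cite{KM2}, then $\HM(Y|R)$ is isomorphic to its sutured Floer homology \cite{Ju}. This combines Lekili's theorem \cite{Le} with \cite{KLT}; see also \cite{BS}.

\smallskip
Let $C,C'$ be nonseparating curves in a closed surface $S$. Let $P(C,C')$ be $S\times[0,1]$ with $3$-dimensional $2$-handles attached along $C\times0$ and $C'\times1$. Suppose that $C$ and $C'$ lie in a subsurface $S_0$ whose complement is connected of genus two. Identifying the two ends of $P(C,C')$ by any diffeomorphism compatible with the orientations gives a closure $(Y,R)$ of the sutured manifold with Heegaard diagram $(S_0,C,C')$. Put $\rk(C,C')=\dim\HM(Y|R)$.

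If the curves are non-isotopic and in minimal position, this diagram has no bigons. If it is also admissible, (F4) therefore gives
\begin{equation}\label{eq:rank}
\rk(C,C')=i(C,C').
\end{equation}

\section{Main Results.}

From now on, homology sphere means integral homology $3$-sphere.

\subsection{Positive factorizations}

The first assertion of the next lemma is due to Oba \cite{Ob}.

\begin{lemma}\label{lem:hom}
Let $\varphi=t_{c_m}\cdots t_{c_1}$ be a positive factorization. The open book $(\Sigma,\varphi)$ is a homology sphere if and only if $m=3$ and the $c_j$ form a basis of $H_1(\Sigma)$. In that case $\varphi$ determines the classes $[c_j]$ up to sign and order.
\end{lemma}

\begin{proof}
Let $V$ be the $3\times m$ matrix with columns $[c_j]$. The intersection form of $\Sigma$ vanishes. So the variation map $H_1(\Sigma,\partial\Sigma)\to H_1(\Sigma)$ of $\varphi$, whose cokernel is $H_1(M)$, has matrix $\pm VV^T$. By the Cauchy--Binet formula, $\det VV^T=1$ if and only if exactly one $3\times3$ minor of $V$ is nonzero and that minor is $\pm1$. A fourth nonzero column would give a second nonzero minor. This proves the first assertion. If $VV^T=V'V'^T$, then $V^{-1}V'$ is integral and orthogonal, hence a signed permutation matrix.
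\end{proof}

The three types span a subgroup of index two in $H_1(\Sigma)$. So a factorization as in the lemma has at most two non-boundary curves. If it has at most one, it is unique up to order, since a twist determines its curve. Otherwise $\varphi=t_\delta g$, where $\delta$ is a boundary curve determined by $\varphi$, and $g$ is a product of twists along two curves of different types. Conversely, any such three curves form a basis.

A Hurwitz move changes the unordered pair of non-boundary curves by a diffeomorphism of $\Sigma$. We call the orbit of this pair under all diffeomorphisms the \emph{shape} of the Hurwitz class.

\begin{proposition}\label{prop:alg}
Let $\varphi=t_\delta g$ be as above. If $\varphi$ is not exceptional, it has one Hurwitz class of positive factorizations. If it is exceptional, it has exactly two, and they have the same shape if and only if $p^2\equiv1\pmod q$.
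\end{proposition}

\begin{proof}
Choose $F=\langle a,b\rangle$ for the two types which occur. A Hurwitz move exchanges the order of the types, and its square is conjugation by $g^{\pm1}$. So Hurwitz classes correspond to pairs $(x,y)$ with $xy=g$, where $x$ is conjugate to $a$ and $y$ to $b$ in $F$, modulo conjugation by $g$.

\smallskip\noindent\emph{Step 1: centers.}
Call a reduced word \emph{normal} if it neither begins with $a^{\pm1}$ nor ends with $b^{\pm1}$. Each pair $(x,y)$ is conjugate in $F$ to $(a,UbU^{-1})$ for a unique normal word $U$. The word $aUbU^{-1}$ is cyclically reduced. The element $g$ is not a proper power, because the exponent sum of $a$ in it is $1$. Hence its centralizer is $\langle g\rangle$, and distinct rotations of its cyclic word are distinct. Therefore Hurwitz classes correspond bijectively to the rotations of the form $aUbU^{-1}$.

Write the cyclic word as $(f(j))_{j\in\Z/n}$, with $n$ even. The rotation starting at $i$ has this form exactly when
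\[
f(i)=a,\qquad f(i+n/2)=b,\qquad f(i-j)=f(i+j)^{-1}\quad(j\ne0,n/2).
\]
We call such an $i$ a \emph{center}.

Let $\sigma(j)=\pm1$ if $f(j)=a^{\pm1}$, and $\sigma(j)=0$ otherwise. Let $\zeta$ be a primitive $n$-th root of unity and put $z=\sum\sigma(j)\zeta^j$. At a center $i$,
\[
2\operatorname{Re}(z\zeta^{-i})=\sum_j\bigl(\sigma(i+j)+\sigma(i-j)\bigr)\zeta^j=2 .
\]
A line meets the unit circle in at most two points, so there are at most two centers.

\smallskip\noindent\emph{Step 2: exceptional monodromies have two centers.}
The sequence $e_j$ has period $N$, with $e_0=1$ and $e_{-j}=-e_j$ for $N\nmid j$. Thus
\[
W_{\rho/N}(x,y)=xwyw^{-1},\qquad w=y^{e_1}x^{e_2}\cdots x^{e_{N-1}}.
\]
Choose an even $s$ with $\rho s=kN-1$ for some integer $k$. Then $k$ is odd, and the definition of $e_j$ gives
\begin{equation}\label{eq:shift}
e_{s+j}=-e_j\quad(N\nmid j),\qquad e_{s+j}=e_j\quad(N\mid j).
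\end{equation}
So rotating $W_{\rho/N}$ by $s$ letters replaces $w$ by the same word with all signs changed.

Conjugate $(t_\beta,t_\gamma)$ to $(a,ubu^{-1})$ with $u$ normal. We obtain two rotations $aUbU^{-1}$ of the cyclic word of $g$, given by the distinct normal words
\[
U_\pm(u)=u\,b^{\pm e_1}u^{-1}a^{\pm e_2}\,u\cdots u^{-1}a^{\pm e_{N-1}}u .
\]

\smallskip\noindent\emph{Step 3: two centers force $\varphi$ to be exceptional.}
Let the centers be $0$ and $r$. Composing the two reflections gives
\begin{equation}\label{eq:rec}
f(j+2r)=\begin{cases}f(j)^{-1}&\text{if } j\in\{0,\,-r,\,n/2,\,n/2-r\},\\ f(j)&\text{otherwise.}\end{cases}
\end{equation}
These four positions are distinct. The first two carry $a^{\pm1}$ and the last two carry $b^{\pm1}$.

On each coset of $\langle2r\rangle$ the underlying generator is constant, and the number of sign changes is even. Hence $-r\in\langle2r\rangle$. So $r$ has odd order $N\ge3$, and $\langle2r\rangle=\langle r\rangle$ is generated by the even number $m=n/N$. Also $n/2\equiv m/2\pmod m$.

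It follows that $f$ is $m$-periodic away from the multiples of $m/2$. Put $u=f(1)\cdots f(m/2-1)$. Periodicity and the reflection at $0$ show that the word is
\[
\prod_{j=0}^{N-1}a^{e'_{2j}}\,u\,b^{e'_{2j+1}}u^{-1}
\]
for signs $e'_j$, $j\in\Z/2N$, with $e'_0=e'_N=1$.

The number $s=2r/m$ is even and prime to $N$. By \eqref{eq:rec}, $e'_{j+2s}=-e'_j$ exactly when $j\equiv0$ or $-s\pmod N$. Choose an even $\rho$ with $\rho s\equiv-1\pmod N$. By \eqref{eq:shift}, the $e_j$ satisfy the same recursion, with $e_0=e_N=1$. Translation by $2s$ has two orbits in $\Z/2N$, those of $0$ and $N$. Hence $e'=e$, and $g$ is conjugate to $W_{\rho/N}(a,ubu^{-1})$.

\smallskip\noindent\emph{Step 4: shapes.}
Modulo $F$, four elements of $PGL(2;\Z)$ preserve the set of the two types. They are generated by a reflection, which inverts $a$ and $b$, and a rotation, which exchanges them.

On the normal word of a pair of curves, the reflection acts by $U\mapsto\overline U$, which inverts each letter in place. The rotation acts by $U\mapsto U^*$, which exchanges $a$ with $b$ and then takes the inverse word. So $U$ and $U'$ have the same shape if and only if $U'\in\{U,\overline U,U^*,\overline U{}^*\}$. Since $e_{N-j}=-e_j$ for $0<j<N$, we have
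\[
\overline{U_+(u)}=U_-(\overline u),\qquad U_+(u)^*=U_+(u^*).
\]
Therefore $U_+(u)$ and $U_-(u)$ have the same shape if and only if $u=\overline u$ or $u=\overline u^*$. The first equation forces $u$ to be empty, and then the second also holds. The second says that an orientation-reversing diffeomorphism exchanges $\beta$ and $\gamma$. By Section~\ref{sec:mcg}, this means $p^2\equiv1\pmod q$.
\end{proof}

\subsection{Slice curves on a page}

In this subsection $X$ is defined by a factorization $t_\delta t_{c_2}t_{c_1}$, where $\delta$ is a boundary curve and $c_1,c_2$ are non-boundary curves of different types. Let $L$ be a non-boundary curve on the reference page.

\begin{proposition}\label{prop:floer}
If $\ip{L}{c_1}\ip{L}{c_2}\ip{c_2}{c_1}>0$, then $X(L)$ contains no $(-1)$-sphere.
\end{proposition}

\begin{proof}
\emph{Step 1: an auxiliary curve.}
Choose the signs of the vectors $c_1,c_2$ so that all three factors are positive. Take $v\in\Z^2$ with $\ip{L}{v}=1$. After subtracting a large multiple of $L$ from $v$, we have $\ip{c_1}{v}>0$ and $\ip{c_2}{v}>0$. By \eqref{eq:slopes}, also $\ip{c_2}{t_{c_1}v}>0$.

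Glue to $\Sigma$ a connected surface $\Sigma'$ of genus two with four boundary components, obtaining a closed surface $S$. Close up an arc of slope $v$ by an arc in $\Sigma'$. This gives a curve $A$ which meets $L$ once. Let $S_0$ be the union of $\Sigma$ with a band along the second arc.

Put $c_3=\delta$, $A_0=A$ and $A_j=t_{c_j}(A_{j-1})$. All these curves lie in $S_0$ and are nonseparating in $S$. We claim that
\begin{equation}\label{eq:add}
i(A_j,L)=i(A_{j-1},L)+i(A_{j-1},c_j)\,i(c_j,L)\qquad(j=1,2,3).
\end{equation}
For $j=1,2$, pair $L$ with the twist formula in \eqref{eq:slopes}; all terms are positive. For $j=3$, use $i(\delta,L)=0$.

Formula \eqref{eq:rank} applies to each pair of curves in \eqref{eq:add}. The two curves are never isotopic; for $(c_1,L)$ and $(c_2,L)$ this uses the hypothesis. They are independent in $H_1(S_0)$, so the diagram is admissible, unless they are $c_j$ and $L$ of the same type. In that case the periodic domain has multiplicities $1,0,-1,0$ around a crossing, so the diagram is again admissible.

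\smallskip\noindent\emph{Step 2: a cobordism with nonzero map.}
Place $A,c_1,c_2,c_3,L$, in this order, in consecutive fibers of $\partial D^2\times S$. Let $Z_0$ be $D^2\times S$ with $2$-handles attached along $A$ and $L$ with the fiber framing. Let $Y_j$ be obtained from $Y_0=\partial Z_0$ by $(-1)$-surgery on $c_1,\dots,c_j$. Let $\Omega$ be the $2$-handle cobordism from $Y_0$ to $Y_3$.

The fibers containing $A$ and $L$ compress to closed surfaces in each $Y_j$. Call the second one $R$. These surfaces cut $Y_j$ into $P(A_j,L)$ and $P(L,A)$. The latter is a product, since $A$ meets $L$ once. Thus
\[
\dim\HM(Y_j|R)=\rk(A_j,L)=i(A_j,L).
\]
Now perform $0$-surgery on $c_j$ in $Y_{j-1}$. The fiber containing $c_j$ also compresses, and the pieces are $P(A_{j-1},c_j)$, $P(c_j,L)$ and a product. By (F3), the Floer group of this manifold has dimension $i(A_{j-1},c_j)\,i(c_j,L)$.

By \eqref{eq:add} and the exact triangle (F2), the map $\HM(Y_{j-1}|R)\to\HM(Y_j|R)$ is injective. Since $\dim\HM(Y_0|R)=1$, the cobordism $\Omega$ induces a nonzero map. By (F1), it contains no $(-1)$-sphere.

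\smallskip\noindent\emph{Step 3: moving a sphere into $\Omega$.}
Let $T\subset S$ be a regular neighborhood of $A\cup L$, which is a one-holed torus. The handles along $A$ and $L$ cancel the two $1$-handles of $D^2\times T$ and give a $4$-ball. In the boundary of this ball, the longitude $\{pt\}\times\partial T$ of the solid torus $D^2\times\partial T$ bounds a disk in the complement, namely $T$ compressed along $L$. So the solid torus is unknotted with framing zero. Consequently $Z_0\cong D^2\times R$, and the surface $R\subset Y_0$ is a fiber of this product.

The manifold $Z=Z_0\cup\Omega$ contains $X(L)$. The surface $R$ misses the attaching regions of the $c_j$, so it lies in $\partial Z$. Hence the core $\{0\}\times R$ of $Z_0$ can be isotoped into an arbitrarily thin collar of $\partial Z$. Any sphere in the interior of $Z$ can therefore be isotoped off this core, and then radially out of $Z_0$ into $\Omega$. By Step 2, it is not a $(-1)$-sphere.
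\end{proof}

A descent of Markov type reduces the case we need to this one.

\begin{proposition}\label{prop:slice}
Let $L'$ and $L$ have different types, and suppose that $t_Lt_{L'}$ and $t_{c_2}t_{c_1}$ act in the same way on slopes. If $X(L)$ contains a $(-1)$-sphere, then $(L',L)$ is Hurwitz equivalent to $(c_1,c_2)$.
\end{proposition}

\begin{proof}
Put $k=\ip{c_2}{c_1}$, $\mu=\ip{c_1}{L}$ and $\nu=\ip{c_2}{L}$. The matrix $G$ of $t_{c_2}t_{c_1}$ given by \eqref{eq:slopes} has negative trace $2-4k^2$. The matrix of $t_Lt_{L'}$ is $\pm G$ and also has negative trace, so it is $G$. Computing $\frac12\ip{GL}{L}$ from the two factorizations gives
\begin{equation}\label{eq:Q}
\mu^2+\nu^2+2k\mu\nu=\ip{L'}{L}^2>0 .
\end{equation}
A Hurwitz move on $(c_1,c_2)$ replaces $(\mu,\nu)$ by $(\nu,\mu+2k\nu)$, and its inverse replaces it by $(\nu+2k\mu,\mu)$. Neither changes $X(L)$. So we may assume that $|\mu|+|\nu|$ is minimal in the Hurwitz class.

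Suppose $k\mu\nu<0$, and by symmetry $|\mu|\ge|\nu|$. Then \eqref{eq:Q} gives
\[
-\mu^2\le-\nu^2<\mu(\mu+2k\nu)<\mu^2 .
\]
Hence $|\mu+2k\nu|<|\mu|$, contradicting minimality. The case $k\mu\nu>0$ is excluded by Proposition~\ref{prop:floer}. Thus $\mu\nu=0$, so $L$ is $c_1$ or $c_2$. After at most one more move, $L=c_2$. Then $t_{L'}$ and $t_{c_1}$ agree on slopes, so $L'=c_1$.
\end{proof}

\subsection{Symmetries of the boundary}

Let $\tau(\varphi)$ be the stable translation length of $\varphi$ on the Farey graph.

\begin{lemma}\label{lem:long}
If $\varphi$ is given by \eqref{eq:exc} and $d\ge3$, then $\tau(\varphi)\ge2N(d-2)$.
\end{lemma}

\begin{proof}
Let $z_0,z_1,\dots$ be the letters of $W_{\rho/N}(t_\beta,t_\gamma)$, repeated periodically. Let $v_j$ be the image under $z_0\cdots z_{j-1}$ of $\beta$ if $j$ is even, and of $\gamma$ if $j$ is odd. Consecutive $v_j$ are at distance $d$. Also $v_{j+1}=t_{v_j}^{\pm1}(v_{j-1})$ and $v_{j+2N}=\varphi(v_j)$.

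In coordinates where $v_j=1/0$, the slopes $v_{j-1}$ and $v_{j+1}$ are non-integers differing by $2$. So some Farey edge $E_j$ at $v_j$ strictly separates them. Consecutive edges $E_j$ are at distance at least $d-2\ge1$. Farey edges do not cross, so $E_j$ separates $E_{j-1}$ from $E_{j+1}$. A path from $v_0$ to $v_l$ must therefore visit $E_1,\dots,E_{l-1}$ in order, and it has length at least $(l-2)(d-2)$.
\end{proof}

Fix $\varepsilon>0$ with $4\varepsilon$ less than the Margulis constant.

\begin{lemma}\label{lem:tube}
There is a universal bound on the volume of a Margulis tube of the $2\varepsilon$-thin part of the mapping torus of a pseudo-Anosov element of $\Mod(\Sigma)$.
\end{lemma}

\begin{proof}
The punctured torus $(\mathbb R^2-\Z^2)/2\Z^2$ covers the interior of $\Sigma$ with degree $2$ and the once-punctured torus with degree $4$. The linear monodromy acts on all three surfaces. So our mapping torus and a once-punctured torus bundle have a common cover of degrees $2$ and $4$. It thus suffices to bound the volumes of the $4\varepsilon$-tubes in once-punctured torus bundles.

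A tube of radius $r$, whose core has complex length $\lambda=\ell+i\theta$, has volume $\pi\ell\sinh^2r$. This is bounded if $r\le2$ or if $\ell$ is bounded below. So assume that $r>2$ and that $\ell$ is small.

The core lies in the fiber subgroup. Otherwise it meets a pleated fiber. That surface has area $2\pi$, so it contains an essential loop of length less than $3$ through the intersection point. This loop lies in the tube, so a nonzero power of the core lies in the fiber subgroup, which is a contradiction.

Minsky's Pivot Theorem \cite[Theorem 4.1]{Mi} says, for doubly degenerate punctured torus groups, that $\omega=2\pi i/\lambda$ lies within a universal hyperbolic distance of the line $\operatorname{Im}\omega=1$ when $\ell$ is small. Hence $C^{-1}\le\operatorname{Im}\omega\le C$ for a universal $C\ge1$.

Some power $k\ge1$ of the core moves the boundary points of the tube by $4\varepsilon$. With $m$ the integer nearest to $k\theta/2\pi$, we get
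\begin{align*}
\sinh^2 2\varepsilon&=\cosh^2r\,\sinh^2\tfrac{k\ell}2+\sinh^2r\,\sin^2\tfrac{k\theta}2\\
&\ge\pi^{-2}|\lambda|^2\,|k-m\omega|^2\sinh^2r\ \ge\ (\pi C)^{-2}|\lambda|^2\sinh^2r .
\end{align*}
So the volume is at most a constant times $\ell/|\lambda|^2=\operatorname{Im}\omega/2\pi$, which is bounded.
\end{proof}

Johnson \cite{Jo} obtained a statement like the next one, for general pages, using Heegaard splittings. We give a geometric proof for our page.

\begin{proposition}\label{prop:sym}
There is a constant $D_0$ such that, if $\tau(\varphi)\ge D_0$, the manifold $M$ of the open book $(\Sigma,\varphi)$ is hyperbolic and each diffeomorphism of $M$ is isotopic to one which preserves the binding and permutes the pages. The binding is isotopic to a geodesic link whose length tends to zero as $\tau(\varphi)\to\infty$.
\end{proposition}

\begin{proof}
All estimates below are uniform as $\tau(\varphi)\to\infty$. Let $B$ be the binding and $E=M-B$. The monodromy is pseudo-Anosov, so $E$ is hyperbolic.

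\smallskip\noindent\emph{Step 1: the cusps.}
On each maximal cusp torus of $E$, the fiber slope has length at most $6|\chi(\Sigma)|=12$ \cite{Ag}. The \emph{height} $H$ of the cusp is its area divided by this length. Futer and Schleimer \cite{FS} bound $H$ below by a positive constant times the stable translation distance of $\varphi$ on the complex of arcs ending at that puncture. Taking slopes is an equivariant Lipschitz map from this complex to the Farey graph. Hence $H\to\infty$.

Every slope other than the fiber slope has length at least $H$. So the meridians of $B$ have normalized length at least $\sqrt{H/12}$, and the boundaries of the $\varepsilon$-thin cusps have area at least $\varepsilon^2H/12$. When the normalized lengths tend to infinity, the filled manifold is hyperbolic and the cores are geodesics with length tending to zero \cite{HK,FPS}. This applies to $M$ and $B$.

\smallskip\noindent\emph{Step 2: isometries preserve $B$.}
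Let $T_1,\dots,T_4$ be the $\varepsilon$-thin tubes about $B$. Once $B$ is short enough, the drilling theorem of Brock and Bromberg \cite{BB} (see \cite[Theorem 1.1]{FPS}) identifies $M-\bigcup T_i$ with the complement of the $\varepsilon$-thin cusps in $E$ by a $2$-bilipschitz diffeomorphism. Hence the areas of the tori $\partial T_i$ tend to infinity. The volume of a tube of radius $r$ is $\frac12\tanh r$ times its boundary area, so the volumes of the $T_i$ also tend to infinity.

Let $T$ be any other component of the $\varepsilon$-thin part of $M$. Each point of $T$ lies on a loop in $T$ of length at most $\varepsilon$ which is a nonzero power of the core. So the image of $T$ lies in a component of the $2\varepsilon$-thin part of $E$. This component is not a cusp, because these loops are not homotopic in $M$ to powers of components of $B$. By Lemma~\ref{lem:tube}, $T$ has bounded volume.

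Thus every isometry of $M$ permutes the $T_i$ and preserves $B$. Every diffeomorphism of $M$ is isotopic to an isometry, by Mostow rigidity and \cite{GMT}.

\smallskip\noindent\emph{Step 3: the pages.}
The restriction of an isometry of $M$ to $E$ is homotopic to an isometry of the complete metric on $E$. It therefore permutes the fiber slopes, which are the only slopes of length at most $12$. These slopes generate the kernel of the fibration class $H_1(E)\to\Z$. So this class is preserved up to sign. Fibrations in the same class are isotopic \cite{Th}, and the proposition follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Stein fillings are minimal. By Theorem~\ref{thm:wendl}, each comes from a positive factorization of $\varphi$. Part (1) now follows from Lemma~\ref{lem:hom}, the discussion after it, and Proposition~\ref{prop:alg}.

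Let $\varphi=t_\delta g$ be exceptional. Let $X_+$ and $X_-$ be given by the two Hurwitz classes, represented by $t_\delta t_Lt_{L'}$ and $t_\delta t_{c_2}t_{c_1}$ respectively.

\smallskip
(2) By Section~\ref{sec:lf}, $X_+(L)$ contains a $(-1)$-sphere. By Proposition~\ref{prop:slice}, $X_-(L)$ does not. So $X_+$ and $X_-$ are not diffeomorphic relative to the boundary, and there are exactly two fillings. In particular $M\ne S^3$, since the filling of $S^3$ is $D^4$ \cite{El} and every diffeomorphism of $S^3$ extends over $D^4$.

As observed in \cite{Ob}, the handles along $\delta$ and one non-boundary curve cancel two of the three $1$-handles. Thus $X_\pm$ has one handle of each of the indices $0,1,2$, and its fundamental group is cyclic. It is acyclic by Lemma~\ref{lem:hom}, hence contractible and of Mazur type. By Freedman's theorem \cite{FQ}, the identity of $M$ extends to a homeomorphism $X_+\to X_-$.

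\smallskip
(3) By Proposition~\ref{prop:alg}, some diffeomorphism $h$ of $\Sigma$ takes $\{L',L\}$ to $\{c_1,c_2\}$. Composing with a diffeomorphism that acts trivially on slopes, we may assume that $h(\delta)=\delta$. Take the product of $h$ with the identity of $D^2$ if $h$ preserves orientation, and with a reflection of $D^2$ otherwise. This is an orientation-preserving diffeomorphism of $D^2\times\Sigma$.

It carries one framed attaching link to the other, up to isotopy. Indeed, two fibers have only one cyclic order, and $\delta$ can be moved past the other curves. So it extends to a diffeomorphism $X_+\to X_-$.

\smallskip
(4) Here $d\ge3$. Take $D=D_0/2$. By Lemma~\ref{lem:long}, Proposition~\ref{prop:sym} applies, and $M$ is hyperbolic. Suppose that $f:X_+\to X_-$ is a diffeomorphism. After an isotopy, $f|M$ permutes the pages and restricts to a diffeomorphism $h$ of the reference page. On slopes we have $hgh^{-1}=g^{\pm1}$, with the plus sign exactly when $f$ preserves the coorientation of the pages.

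In the abelianization $\Z^2$ of the level two subgroup, the twists of the three types give nonzero elements $\kappa_1,\kappa_2,\kappa_3$ with sum zero, any two of which form a basis. The class of $g$ is some $-\kappa_i$. The class of $hgh^{-1}$ is some $-\kappa_j$ if $h$ preserves orientation, and some $+\kappa_j$ otherwise. So the sign above is plus exactly when $h$ preserves orientation. In both cases $f$ preserves the orientation of $M$. Hence $X_-(h(L))$ contains a $(-1)$-sphere.

On slopes, $g=t_{h(L)}t_{h(L')}$ in the first case and $g=t_{h(L')}t_{h(L)}$ in the second. In the second case, an inverse Hurwitz move makes $t_{h(L)}$ the left-hand factor. By Proposition~\ref{prop:slice}, the resulting pair is Hurwitz equivalent to $(c_1,c_2)$. So the two Hurwitz classes have the same shape. This contradicts Proposition~\ref{prop:alg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
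By \cite{OO} and Theorem~\ref{thm:wendl}, every symplectic filling is diffeomorphic to a blow-up of one of the fillings in Theorem~\ref{thm:main}. This gives the upper bound.

Take $p/q=2/5$, $\rho=2$ and $N\ge D$ odd. Then $d=3$ and Theorem~\ref{thm:main}(4) applies. The lengths of the bindings tend to zero as $N\to\infty$, so we obtain infinitely many distinct hyperbolic homology spheres.

Finally, suppose that $X_+$ and $X_-$ become diffeomorphic after $l$ blow-ups each. The sphere in $X_+(L)$ is orthogonal to the second homology of the blown-up $X_+$. So, in the notation of the proof of (4), the blown-up $X_-(h(L))$ contains a $(-1)$-sphere orthogonal to all $l$ exceptional classes.

The proof of Proposition~\ref{prop:floer} excludes such spheres too. On the blow-up of $\Omega$, sum only over the spin$^c$ structures with $c_1$ equal to $1$ on each exceptional class. By the blow-up formula \cite[Section 39.3]{KM1}, this sum is the nonzero map induced by $\Omega$. Reflection in a sphere orthogonal to the exceptional classes preserves this set of spin$^c$ structures, so it would make the sum vanish. The rest of the proof of (4) is unchanged.
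\end{proof}

\begin{thebibliography}{KMOS}

\bibitem[Ag]{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000).

\bibitem[AO]{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. \textbf{5} (2001).

\bibitem[AY]{AY} S. Akbulut and E. Z. Yildiz, \emph{Knot concordances in $S^1\times S^2$ and exotic smooth structures}, J. G\"okova Geom. Topol. \textbf{13} (2019).

\bibitem[Au]{Au} D. Auroux, \emph{Factorizations in $SL(2,\Z)$ and simple examples of inequivalent Stein fillings}, J. Symplectic Geom. \textbf{13} (2015).

\bibitem[BS]{BS} J. A. Baldwin and S. Sivek, \emph{On the equivalence of contact invariants in sutured Floer homology theories}, Geom. Topol. \textbf{25} (2021).

\bibitem[Ba]{Ba} R. \.I. Baykur, \emph{Planar contact $3$-manifolds with infinitely many Stein fillings}, arXiv:2607.21303.

\bibitem[BB]{BB} J. Brock and K. Bromberg, \emph{On the density of geometrically finite Kleinian groups}, Acta Math. \textbf{192} (2004).

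\bibitem[El]{El} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. \textbf{151} (1990).

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[FQ]{FQ} M. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.

\bibitem[FPS]{FPS} D. Futer, J. Purcell and S. Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022).

\bibitem[FS]{FS} D. Futer and S. Schleimer, \emph{Cusp geometry of fibered $3$-manifolds}, Amer. J. Math. \textbf{136} (2014).

\bibitem[GMT]{GMT} D. Gabai, R. Meyerhoff and N. Thurston, \emph{Homotopy hyperbolic $3$-manifolds are hyperbolic}, Ann. of Math. \textbf{157} (2003).

\bibitem[Gi]{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol. II.

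\bibitem[HMP]{HMP} K. Hayden, T. Mark and L. Piccirillo, \emph{Exotic Mazur manifolds and knot trace invariants}, Adv. Math. \textbf{391} (2021).

\bibitem[HK]{HK} C. Hodgson and S. Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. \textbf{12} (2008).

\bibitem[HS]{HS} \emph{Homotopy four-spheres I. Stein splittings and torus surgeries}, preprint, arXiv:2612.37055.

\bibitem[Jo]{Jo} J. Johnson, \emph{Heegaard splittings and open books}, arXiv:1110.2142.

\bibitem[Ju]{Ju} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem[KL]{KL} A. Kaloti and Y. Li, \emph{Stein fillings of contact $3$-manifolds obtained as Legendrian surgeries}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem[KM1]{KM1} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.

\bibitem[KM2]{KM2} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

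\bibitem[KMOS]{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. \textbf{165} (2007).

\bibitem[KLT]{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{$HF=HM$, I--V}, Geom. Topol. \textbf{24} (2020).

\bibitem[Le]{Le} Y. Lekili, \emph{Heegaard--Floer homology of broken fibrations over the circle}, Adv. Math. \textbf{244} (2013).

\bibitem[LP]{LP} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001).

\bibitem[Mc]{Mc} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Mi]{Mi} Y. Minsky, \emph{The classification of punctured-torus groups}, Ann. of Math. \textbf{149} (1999).

\bibitem[Ni]{Ni} Y. Ni, \emph{A note on knot Floer homology and fixed points of monodromy}, Peking Math. J. \textbf{6} (2023).

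\bibitem[Ob]{Ob} T. Oba, \emph{Stein fillings of homology $3$-spheres and mapping class groups}, arXiv:1407.5257 (we refer to the arXiv text).

\bibitem[OO]{OO} H. Ohta and K. Ono, \emph{Simple singularities and topology of symplectically filling $4$-manifold}, Comment. Math. Helv. \textbf{74} (1999).

\bibitem[Or]{Or} S. Yu. Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of $3$-braids}, arXiv:1409.4726.

\bibitem[Oz]{Oz} B. Ozbagci, \emph{Contact $3$-manifolds with infinitely many rational homology ball Stein fillings}, arXiv:2610.34381.

\bibitem[PV]{PV} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open books, monodromy factorizations and symplectic fillings}, Geom. Topol. \textbf{14} (2010).

\bibitem[Se]{Se} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology \textbf{42} (2003).

\bibitem[Th]{Th} W. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339.

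\bibitem[We]{We} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. \textbf{151} (2010).

\bibitem[Wi]{Wi} M. J. Wicks, \emph{Commutators in free products}, J. London Math. Soc. \textbf{37} (1962).

\end{thebibliography}

\end{document}
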